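\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Inverting the Ray-Knight identity on the line\\ by a change of Bessel dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lupu, Sabot and Tarr\`es proved that the second Ray-Knight identity on $\R$ is inverted by a self-repelling diffusion built from the divergent Bass-Burdzy flow. We give a short proof of their theorem. We lower the Bessel dimension of the squared free field on one side of the origin and raise it by the same amount on the other. The resulting likelihood ratio is the exponential martingale of the process driving the flow. This process is therefore a Brownian motion independent of the field on which one conditions. No discrete approximation and no Jacobi flow is needed.
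\end{abstract}

\maketitle

\section{Introduction and presentation of results}
\label{SecIntro}

\subsection*{The Ray-Knight coupling on $\R$}

Fix $a>0$. Let $\beta$ be a standard Brownian motion issued from $0$, let $\ell^\beta_t(x)$ be its jointly continuous occupation density, and put
\[
\tau=\inf\{t\geq 0\mid \ell^\beta_t(0)>a^2/2\}.
\]
For $b\geq 0$, write $\phi^{(b)}$ for the Gaussian free field on $\R$ pinned to $b$ at the origin. Its halves $(\phi^{(b)}(\pm x))_{x\geq 0}$ are independent Brownian motions issued from $b$, with variance $2$ per unit length.

\begin{thm}[Ray \cite{Ray63}, Knight \cite{Kni63}; see {\cite[Chapter XI]{RY99}}]
\label{ThmRK}
If $\phi^{(0)}$ and $\beta$ are independent, then $(\phi^{(0)})^2+2\ell^\beta_\tau$ is distributed as $(\phi^{(a)})^2$.
\end{thm}

We work throughout in the \emph{Ray-Knight coupling}, in which $\phi^{(0)}$ and $\beta$ are independent and
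\[
(\phi^{(a)})^2=(\phi^{(0)})^2+2\ell^\beta_\tau .
\]
The signs of the fields will play no role. We denote by $I(\phi^{(a)})$ the component of $0$ in $\{(\phi^{(a)})^2>0\}$.

\subsection*{The inversion problem}

To invert the identity is to describe the path $\beta$, run backwards from $\tau$, given the field $(\phi^{(a)})^2$. Along the reversed path the field $(\phi^{(0)})^2+2\ell^\beta_{\tau-t}$ decreases from its initial value $(\phi^{(a)})^2$. We follow the path up to the time
\begin{equation}
\label{EqT}
T=\tau-\sup\{t\in[0,\tau]\mid \phi^{(0)}(\beta_t)=0\text{ and }\beta_s\neq\beta_t\text{ for all }s\in[0,t)\},
\end{equation}
when this field first vanishes at the position of the particle (see Lemma \ref{LemT}).

\subsection*{The divergent Bass-Burdzy flow and the self-repelling diffusion}

Let $B$ be a standard Brownian motion issued from $0$. For each $y\in\R$, almost surely there is exactly one Lipschitz function $Y$ with $Y_0=y$ and
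\begin{equation}
\label{EqBB}
\frac{dY_u}{du}=\sgn(Y_u-B_u)\qquad\text{whenever }Y_u\neq B_u ;
\end{equation}
see \cite[Theorem 2.3]{BB99}. The solutions $Y_u=\Psi_u(y)$ form a flow of increasing homeomorphisms of $\R$, and the process $\xi_u=\Psi_u^{-1}(B_u)$ has jointly continuous occupation densities $\Lambda_u(y)$ \cite{BB99,HW00}.

Let $I$ be an open interval containing $0$. A continuous function $\lambda_0:I\to(0,\infty)$ is called \emph{admissible} if
\begin{equation}
\label{EqS0}
S_0(x)=\int_0^x\frac{dr}{\lambda_0(r)}
\end{equation}
maps $I$ onto $\R$.

\begin{defn}[{\cite[Definition 1.3]{LST21}}]
\label{DefMain}
For an admissible $\lambda_0$, define a clock by
\begin{equation}
\label{EqClock}
\check t(u)=\int_0^u\lambda_0(S_0^{-1}(\xi_v))^2\,(1+2\Lambda_v(\xi_v))^{-2}\,dv,
\qquad \check T=\check t(\infty).
\end{equation}
The self-repelling diffusion driven by $B$, issued from $0$ with initial profile $\lambda_0$, and its profile at later times are given by
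\[
\check X_{\check t(u)}=S_0^{-1}(\xi_u),
\qquad
\check\lambda_{\check t(u)}(x)=\frac{\lambda_0(x)}{1+2\Lambda_u(S_0(x))},
\qquad u\geq0,\ x\in I.
\]
The value $\check X_{\check T}$ is defined by continuity.
\end{defn}

\subsection*{Statement of the result}

We prove the following theorem of Lupu, Sabot and Tarr\`es.

\begin{thm}[{\cite[Theorem 1.5]{LST21}}]
\label{ThmMain}
Almost surely $(\phi^{(a)})^2$ is admissible on $I(\phi^{(a)})$. Given $\phi^{(a)}$, let $(\check X_t)_{0\leq t\leq\check T}$ be the self-repelling diffusion on $I(\phi^{(a)})$ issued from $0$ with this initial profile. Then
\[
\big(\check X_t,\ \phi^{(a)}(x)^2\big)_{x\in\R,\,0\leq t\leq\check T}
\qquad\text{and}\qquad
\big(\beta_{\tau-t},\ \phi^{(a)}(x)^2\big)_{x\in\R,\,0\leq t\leq T}
\]
have the same law.
\end{thm}

The proof is pathwise. We exhibit an explicit functional $B$ of the Ray-Knight coupling which is a Brownian motion independent of $(\phi^{(a)})^2$. If the diffusion is driven by this $B$, then $\check T=T$ and $\check X_t=\beta_{\tau-t}$ almost surely.

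\subsection*{The driving motion as a likelihood ratio}

The candidate for $B$ is dictated by Definition \ref{DefMain}. It is the position $M_t$ of the reversed path in a time-dependent scale, read on a clock $U_t$. The difficulty is to show that $M$ is a local martingale with bracket $U$ when the field $(\phi^{(a)})^2$ is known from the start.

The field $(\phi^{(0)})^2/2$ is a squared Bessel process of dimension $1$ on both sides of $0$. Change this dimension, on a bounded interval, to $1-\theta$ on the right and $1+\theta$ on the left, and leave the Brownian path alone. Given the first $t$ units of time of the reversed path, the remaining field is a squared Bessel process in either model. Girsanov's theorem, applied in the space variable, gives the likelihood ratio of the two models. Up to its initial value, this ratio is
\[
\exp\big(\theta M_t-\tfrac12\theta^2U_t\big).
\]
A likelihood ratio is a martingale, and this is the property we need.

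Apart from textbook stochastic calculus, the proof uses the two classical Ray-Knight theorems, the additivity of squared Bessel processes, and the facts about \eqref{EqBB} recalled above.

\subsection*{Other works on conditioning by an occupation field}

Brownian motion conditioned on its local times was studied by Aldous \cite{Ald98} and by Warren and Yor \cite{WY98}, who introduced the Brownian burglar. Warren \cite{War05} related the burglar to a Bass-Burdzy flow. On graphs, the Ray-Knight identity was inverted in \cite{ST16,LST19}, and on trees for all loop-soup intensities in \cite{LZ24}.

The original proof of Theorem \ref{ThmMain} starts from the discrete inversion of \cite{LST19}. It builds lattice versions of the flow and of its driving martingale, and passes to the limit. The same article also shows that self-repelling jump processes converge to $\check X$ \cite[Theorem 1.4]{LST21}. We neither use nor reprove that statement, which is deduced in \cite[Section 5]{LST21} from Theorem \ref{ThmMain} and the discrete inversion.

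The closest works in the continuum are \cite{AHS26} and \cite{Dre26}. Both are more general than this article, since they treat loop soups of every intensity. A\"id\'ekon, Hu and Shi \cite{AHS26} obtain the independence of the burglar from the field by disintegrating a flow of squared Bessel processes into a Jacobi flow. They then prove a Markov property, use a renewal argument to produce a L\'evy process, and identify the parameters of the Bass-Burdzy flow by a separate computation. Dremaux \cite{Dre26} constructs the burglars from their driving processes and characterizes them by axioms, chiefly covariance under changes of scale and a Markov property. Wang \cite{Wan26} identifies a related burglar through a white noise representation of its local times. In our proof, the independence, the Brownian law and the constants all come from one Girsanov formula.

Several ingredients are borrowed. The time-dependent scale of Lemma \ref{LemScale} is that of \cite{LST21}, and its computation also appears in \cite[Section 2]{Dre26}. The density between Bessel laws of different dimensions is classical \cite{Yor80}. Sabot and Tarr\`es \cite{ST16} use a Radon-Nikodym martingale in the discrete inversion, though a different one: it compares a self-interacting jump process with a Markovian one. The use of densities to handle an initially enlarged filtration is in the spirit of Jacod \cite{Jac85}. To our knowledge, it is new to obtain the driving motion by opposite changes of dimension on the two half-lines.

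\subsection*{Organization of the article}

Section \ref{SecPath} defines $M$ and $U$ and collects their pathwise properties. Section \ref{SecDim} computes the likelihood ratio and shows that $B$ is a Brownian motion. Section \ref{SecId} concludes the proof of Theorem \ref{ThmMain}.

\section{Elementary properties of the reversed path}
\label{SecPath}

Set $X_t=\beta_{\tau-t}$ for $t\leq\tau$ and $X_t=\beta_t$ for $t\geq\tau$. It\^o's excursion measure is invariant under time reversal \cite[Chapter XII]{RY99}, so $X$ is a standard Brownian motion independent of $\phi=\phi^{(0)}$. Let $\ell_t(x)$ be its local times. Then $\ell_\tau=\ell^\beta_\tau$, and $\tau$ is also the inverse local time of $X$ at level $a^2/2$. Almost surely $\ell_t(0)<a^2/2$ for all $t<\tau$. Write $I=I(\phi^{(a)})$ and
\begin{equation}
\label{EqLambda}
\lambda_t=\phi^2+2(\ell_\tau-\ell_t)=\lambda_0-2\ell_t,\qquad t\geq0,
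\end{equation}
so that $\lambda_0=(\phi^{(a)})^2$. In these terms, $T$ is the infimum of the times $t\leq\tau$ at which $X$ visits some zero of $\phi$ for the last time in $[0,\tau]$.

\begin{lemma}
\label{LemT}
The following hold almost surely.
\begin{enumerate}
\item The profile $\lambda_0$ is admissible on $I$.
\item $T$ is the first zero of $t\mapsto\lambda_t(X_t)$. Moreover $X([0,T])\subset I$, and $\lambda_t>0$ on $I$ for $t<T$.
\item $\int_I(\lambda_T^{-1}-\lambda_0^{-1})\,dx=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three standard almost sure facts.
\begin{itemize}
\item[(a)] For all $s<t$, $\ell_t-\ell_s$ is positive in the interior of $X([s,t])$. Indeed, by the first Ray-Knight theorem, each crossing of an interval with rational endpoints leaves positive local time inside that interval.
\item[(b)] No nonzero local extreme value of $X$ is a zero of $\phi$. Indeed, these values are countable in number and independent of $\phi$.
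\item[(c)] The function $\phi^{-2}$ has infinite integral on each side of every zero $z$ of $\phi$. Indeed, L\'evy's modulus of continuity gives $\phi(z\pm h)^2=O(h\log(1/h))$ as $h\downarrow0$.
\end{itemize}
By Theorem \ref{ThmRK}, (c) also holds with $\lambda_0$ in place of $\phi^2$. This proves (1).

If $t<\tau$ is the last visit to a zero of $\phi$, then $\lambda_t(X_t)=0$ by \eqref{EqLambda}. Such times exist, since the zeros of $\phi$ accumulate at $0$. Conversely, suppose that $t<\tau$ and $\lambda_t(z)=0$, where $z=X_t$. Then $\phi(z)=0$ and $\ell_\tau(z)=\ell_t(z)$, so $z\neq0$. By (b), $X$ takes values on both sides of $z$ near each visit to $z$. By (a), it follows that $z$ is not visited during $(t,\tau]$, and also that $\lambda_0(z)\geq 2\ell_\tau(z)>0$.

Thus $T<\tau$ is the first zero of $\lambda_t(X_t)$, and $\lambda_0(X_t)>0$ for all $t\leq T$. In particular $X([0,T])\subset I$. For $x\in I$, the function $t\mapsto\lambda_t(x)$ decreases only while $X_t=x$, so it cannot reach $0$ before $T$. This proves (2).

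Finally, during $(T,\tau]$ the path stays on one side of $z=X_T$. On the other side $\lambda_T=\phi^2$. Since $z\in I$ and $\phi(z)=0$, (3) follows from (c).
\end{proof}

With $S_0$ as in \eqref{EqS0}, define for $t<T$ and $x\in I$
\begin{equation}
\label{EqDefUSM}
U_t=\int_0^t\frac{ds}{\lambda_s(X_s)^2},
\qquad
S_t(x)=S_0(x)+\int_0^t\sgn(x-X_s)\,dU_s,
\qquad
M_t=S_t(X_t).
\end{equation}

\begin{lemma}
\label{LemScale}
Almost surely, for every $t<T$ and every bounded Borel function $f$,
\begin{equation}
\label{EqOcc}
\int_0^tf(X_s)\,dU_s=\frac12\int_If(x)\Big(\frac1{\lambda_t(x)}-\frac1{\lambda_0(x)}\Big)dx .
\end{equation}
Moreover $\partial_xS_t=1/\lambda_t$, and $U$ is an increasing $\mathcal C^1$ diffeomorphism from $[0,T)$ onto $[0,\infty)$. If $X([0,t])\subset(p,q)$ and $[p,q]\subset I$, then
\begin{equation}
\label{EqUM}
2U_t=\int_p^q\frac{dx}{\lambda_t(x)}-\int_p^q\frac{dx}{\lambda_0(x)},
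\qquad
2M_t=\int_p^q\frac{\sgn(X_t-x)}{\lambda_t(x)}\,dx-\int_p^q\frac{\sgn(-x)}{\lambda_0(x)}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By the occupation times formula, the left side of \eqref{EqOcc} is
\[
\int_If(x)\int_0^t\lambda_s(x)^{-2}\,d_s\ell_s(x)\,dx .
\]
Since $d_s(\lambda_s(x)^{-1})=2\lambda_s(x)^{-2}d_s\ell_s(x)$, we get \eqref{EqOcc}. Taking $f=\sgn(x-\cdot)$ and differentiating in $x$ gives $\partial_x(S_t-S_0)=\lambda_t^{-1}-\lambda_0^{-1}$. Taking $f=1$ gives the first identity in \eqref{EqUM}. It also gives $U_t\to\infty$ as $t\uparrow T$, by Lemma \ref{LemT}(3) and monotone convergence. Lastly,
\[
\int_p^q\frac{\sgn(X_t-x)}{\lambda_t(x)}\,dx=2M_t-S_t(p)-S_t(q).
\]
As long as $X$ stays in $(p,q)$, we have $S_t(p)=S_0(p)-U_t$ and $S_t(q)=S_0(q)+U_t$. Subtracting the values at time $0$ gives the second identity in \eqref{EqUM}.
\end{proof}

Let $t(u)$, $u\geq0$, be the inverse of $U$. The candidate for the driving motion is the continuous process
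\begin{equation}
\label{EqB}
B_u=M_{t(u)},\qquad u\geq0 .
\end{equation}

\section{Change of dimension in the Ray-Knight coupling}
\label{SecDim}

Let $r\geq0$ and let $\delta:\R\to[0,\infty)$ be a step function. We write $\Q_r^\delta$ for the law of the two-sided squared Bessel process $R$ with $R(0)=r$ and dimension $\delta(x)$ at the point $x$. That is, $(R(x))_{x\geq0}$ solves
\begin{equation}
\label{EqBESQ}
dR(x)=\delta(x)\,dx+2\sqrt{R(x)}\,dW(x),
\end{equation}
with $W$ a standard Brownian motion, and $(R(-x))_{x\geq0}$ is an independent solution of the same equation with $\delta(-x)$ in place of $\delta(x)$. For instance, $\phi^2/2$ has law $\Q_0^1$. Let $J(y)$ be the interval with endpoints $0$ and $y$. We recall three classical results; see \cite[Sections XI.1 and XI.2]{RY99} and \cite[Section VI.52]{RW00}.
\begin{itemize}
\item Additivity: the convolution of $\Q_r^\delta$ and $\Q_{r'}^{\delta'}$ is $\Q_{r+r'}^{\delta+\delta'}$.
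\item First Ray-Knight theorem: the local times of a Brownian motion issued from $y$ and stopped on hitting $0$ have law $\Q_0^{2\cdot\1_{J(y)}}$.
\item Second Ray-Knight theorem: the local times of a Brownian motion issued from $0$ and stopped when its local time at $0$ exceeds $r$ have law $\Q_r^0$.
\end{itemize}

Fix $p<0<q$ and $\theta\in(-1,1)$, and set
\[
\delta_y=1+2\cdot\1_{J(y)},\qquad \eta(x)=-\theta\,\sgn(x)\,\1_{[p,q]}(x).
\]
For $y\in\R$ and a continuous function $\lambda$ which is positive on $[p,q]$, let
\begin{equation}
\label{EqD}
D(y,\lambda)=\Big(\frac{\lambda(p)}{\lambda(q)}\Big)^{\theta/4}
\exp\Big(\frac\theta2\int_p^q\frac{\sgn(y-x)}{\lambda(x)}\,dx-\frac{\theta^2}4\int_p^q\frac{dx}{\lambda(x)}\Big).
\end{equation}

\begin{lemma}
\label{LemDensity}
Let $r>0$ and $y\in\R$. On the event $\{\min_{[p,q]}R>0\}$, the measure $\Q_r^{\delta_y+\eta}$ has density $D(y,2R)$ with respect to $\Q_r^{\delta_y}$.
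\end{lemma}

\begin{proof}
Consider first the right half-line. Changing the dimension by $-\theta$ on $[0,q]$ amounts to giving $W$ the drift $-\theta/(2\sqrt R)$ there. On $\{\min_{[0,q]}R>0\}$ the density is therefore
\begin{equation}
\label{EqGirsanov}
\exp\Big(-\frac\theta2\int_0^q\frac{dW}{\sqrt R}-\frac{\theta^2}8\int_0^q\frac{dx}R\Big).
\end{equation}
To justify this, switch off the added drift when $R$ first reaches a level $\varepsilon\in(0,r)$. The drift is then bounded, so Girsanov's theorem and pathwise uniqueness for \eqref{EqBESQ} give the formula on $\{\min_{[0,q]}R>\varepsilon\}$. Now let $\varepsilon\downarrow0$.

By It\^o's formula, $d\log R=2R^{-1/2}dW+(\delta_y-2)R^{-1}dx$. For $x>0$ with $x\neq y$ we have $\delta_y(x)-2=\sgn(y-x)$. Hence \eqref{EqGirsanov} equals
\[
\Big(\frac r{R(q)}\Big)^{\theta/4}
\exp\Big(\frac\theta4\int_0^q\frac{\sgn(y-x)}{R(x)}\,dx-\frac{\theta^2}8\int_0^q\frac{dx}{R(x)}\Big).
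\]
On the left half-line the dimension changes by $+\theta$, and $\delta_y(x)-2=-\sgn(y-x)$. The same computation gives the density
\[
\Big(\frac{R(p)}r\Big)^{\theta/4}
\exp\Big(\frac\theta4\int_p^0\frac{\sgn(y-x)}{R(x)}\,dx-\frac{\theta^2}8\int_p^0\frac{dx}{R(x)}\Big).
\]
The two halves are independent, and the product of the two densities is $D(y,2R)$.
\end{proof}

The starting value $r$ has cancelled from the product because the two changes of dimension are opposite. This is what makes the likelihood ratio below a function of $M_t$ and $U_t$ alone, up to its initial value.

\begin{prop}
\label{PropBM}
The process $B$ defined in \eqref{EqB} is a standard Brownian motion independent of $(\lambda_0(x))_{x\in\R}$.
\end{prop}

\begin{proof}
\emph{Step 1: the likelihood ratio.}
We work on the canonical space of pairs $(X,\rho)$ of continuous functions. Under $\P^\theta$, let $X$ be a standard Brownian motion and let $\rho$ be an independent field with law $\Q_0^{1+\eta}$. Set $\lambda_t=2(\rho+\ell_\tau-\ell_t)$. Then $\P=\P^0$ is the setting of Section \ref{SecPath}, with $\rho=\phi^2/2$. Let
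\[
\G_t=\sigma(\lambda_0,\ X_s:s\leq t)=\sigma(\lambda_t,\ X_s:s\leq t).
\]
We complete this filtration only by the null sets of $X$, which do not depend on $\theta$.

Fix $t\geq0$ and condition on $(X_s)_{s\leq t}$, on the event that $r=a^2/2-\ell_t(0)$ is positive. The remaining path runs from $X_t$ to $0$, and then until it has accumulated local time $r$ at $0$. By the two Ray-Knight theorems and additivity, the conditional law of $\lambda_t/2$ is $\Q_r^{\delta_{X_t}+\eta}$ under $\P^\theta$, and $\Q_r^{\delta_{X_t}}$ under $\P$. The law of $X$ is the same under both measures, and $\lambda_t(0)=2r$. So Lemma \ref{LemDensity} gives
\begin{equation}
\label{EqLR}
\E^\theta[F]=\E\big[F\,D(X_t,\lambda_t)\big]
\end{equation}
for every $\G_t$-measurable $F\geq0$ that vanishes outside $\{\min_{[p,q]}\lambda_t>0\}$.

For $\varepsilon>0$, consider the stopping time
\[
\sigma_\varepsilon=\inf\Big\{t\geq0\ \Big|\ X_t\notin(p+\varepsilon,q-\varepsilon)\ \text{ or }\ \min_{[p,q]}\lambda_t\leq\varepsilon\Big\}
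\]
and the event $A=\{\sigma_\varepsilon>0\}\in\G_0$. By continuity, $\sigma_\varepsilon<\sigma_{\varepsilon/2}$ on $A$, under either measure. Under $\P$, on $A$ and for $t<\sigma_{\varepsilon/2}$, we have $[p,q]\subset I$ and $t<T$, and $\lambda_t$ agrees with $\lambda_0$ at $p$ and $q$. Comparing \eqref{EqD} with \eqref{EqUM}, we obtain for these $t$
\begin{equation}
\label{EqKey}
\frac{D(X_t,\lambda_t)}{D(0,\lambda_0)}=N_t,
\qquad\text{where}\quad
N_t=\exp\Big(\theta M_t-\frac{\theta^2}2U_t\Big).
\end{equation}
By \eqref{EqUM} again, $|M_t|$ and $U_t$ are at most $2(q-p)/\varepsilon$ for these $t$.

\smallskip
\emph{Step 2: the martingale property.}
Let $\kappa$ be a bounded $(\G_t)$-stopping time, and let $\kappa_n$ be the least multiple of $2^{-n}$ that exceeds $\kappa\wedge\sigma_\varepsilon$. Apply \eqref{EqLR} at each $t\in2^{-n}\mathbb N$ to
\[
F=D(0,\lambda_0)^{-1}\,\1_{A\cap\{\kappa_n=t<\sigma_{\varepsilon/2}\}},
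\]
and sum over $t$. By \eqref{EqKey},
\[
\E^\theta\big[D(0,\lambda_0)^{-1};\,A,\ \kappa_n<\sigma_{\varepsilon/2}\big]
=\E\big[N_{\kappa_n};\,A,\ \kappa_n<\sigma_{\varepsilon/2}\big].
\]
Let $n\to\infty$, using monotone convergence on the left and bounded convergence on the right. We get
\[
\E^\theta\big[D(0,\lambda_0)^{-1};\,A\big]=\E\big[N_{\kappa\wedge\sigma_\varepsilon};\,A\big].
\]
The left side does not depend on $\kappa$, and $N_{\kappa\wedge\sigma_\varepsilon}=1$ outside $A$. Thus $\E[N_{\kappa\wedge\sigma_\varepsilon}]$ does not depend on $\kappa$, which means that $(N_{t\wedge\sigma_\varepsilon})_{t\geq0}$ is a $(\G_t)$-martingale under $\P$. This holds for all $\theta\in(-1,1)$. Differentiating once and twice at $\theta=0$ shows that $M$ and $M^2-U$, stopped at $\sigma_\varepsilon$, are bounded martingales.

\smallskip
\emph{Step 3: the time change.}
Let $p,q,\varepsilon$ range over the rationals with $p<0<q$ and $\varepsilon>0$. By Lemma \ref{LemT}(2), the corresponding times $\sigma_\varepsilon$ are smaller than $T$ and have supremum $T$. The conclusion of Step 2 is preserved under finite maxima of stopping times, since $Z_{t\wedge(\sigma\vee\sigma')}=Z_{t\wedge\sigma}+Z_{t\wedge\sigma'}-Z_{t\wedge\sigma\wedge\sigma'}$ for any process $Z$. It therefore holds along a sequence of stopping times $T_n<T$ increasing to $T$, and $U_{T_n}\to\infty$ by Lemma \ref{LemScale}.

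Each $t(u)$ is a stopping time. By optional stopping, $B_u$ and $B_u^2-u$, stopped at $U_{T_n}$, are martingales in the filtration $(\G_{t(u)})_{u\geq0}$. By L\'evy's characterization, $B$ is a Brownian motion in this filtration. As $B_0=0$, it is independent of $\G_0$, and so of $\lambda_0$.
\end{proof}

\section{Identification with the self-repelling diffusion}
\label{SecId}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Admissibility is Lemma \ref{LemT}(1). Apply Definition \ref{DefMain} to the profile $\lambda_0$ on $I$ and to the process $B$ of \eqref{EqB}. By Proposition \ref{PropBM}, the resulting pair $(\check X,\lambda_0)$ has the first of the two laws in the theorem. It remains to check that, almost surely, $\check T=T$ and $\check X=X$ on $[0,T]$.

Fix $y\in\R$, and put $x=S_0^{-1}(y)$ and $Y_u=S_{t(u)}(x)$. Each $S_t$ is strictly increasing, so $x-X_{t(u)}$ has the same sign as $Y_u-B_u$. Hence \eqref{EqDefUSM} reads
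\[
Y_u=y+\int_0^u\sgn(Y_v-B_v)\,dv .
\]
Thus $Y$ is a Lipschitz solution of \eqref{EqBB}, and by uniqueness $Y_u=\Psi_u(y)$. This holds almost surely for all rational $y$, and then for all $y$ by continuity. Therefore
\[
\Psi_u=S_{t(u)}\circ S_0^{-1},\qquad \xi_u=\Psi_u^{-1}(B_u)=S_0(X_{t(u)}).
\]
By \eqref{EqOcc}, for $f$ bounded and Borel,
\[
\int_0^uf(\xi_v)\,dv=\frac12\int_If(S_0(x))\Big(\frac{\lambda_0(x)}{\lambda_{t(u)}(x)}-1\Big)\,dS_0(x).
\]
This identifies the continuous occupation densities of $\xi$:
\[
1+2\Lambda_u(S_0(x))=\frac{\lambda_0(x)}{\lambda_{t(u)}(x)},\qquad x\in I.
\]
The integrand in \eqref{EqClock} is therefore $\lambda_{t(v)}(X_{t(v)})^2$, which is $t'(v)$ by \eqref{EqDefUSM}. So $\check t(u)=t(u)$ for all $u$, and $\check T=T$. For $t<T$ we get $\check X_t=X_t=\beta_{\tau-t}$, and also $\check\lambda_t=\lambda_t$ on $I$. The equality $\check X_T=X_T$ follows by continuity.
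\end{proof}

\end{document}
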